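\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\x}{\mathcal{X}}
\newcommand{\xn}{\widetilde{\mathcal{X}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\pgl}{\mathrm{PGL}_4(\CC)}
\newcommand{\uconf}{\mathrm{UConf}}
\newcommand{\Fix}{\operatorname{Fix}}

\title[Choosing points on cubic surfaces]{Choosing points on cubic surfaces: existence and flexibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55R10; Secondary 55R80, 14J26, 32Q56.}

\begin{document}

\begin{abstract}
The 27 lines on a general cubic surface meet in 135 points, but some of these points merge on special surfaces. Farb asked for which families of smooth hypersurfaces one can choose $n$ distinct points on every member, continuously or holomorphically. We prove that this is possible for cubic surfaces, in both senses, whenever $n$ is a multiple of $51840$. In each such degree the choices form infinitely many homotopy classes. The continuous choices can be made independent of the coordinates on $\PP^3$.
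\end{abstract}

\maketitle

\section{Introduction}

The 27 lines of Cayley and Salmon single out finitely many points on a smooth complex cubic surface, namely the points where two lines meet. A general surface has 135 of them. The number drops when three lines pass through one point, which is then called an \emph{Eckardt point}. In this respect cubic surfaces differ from cubic curves, whose 9 flexes never collide. Farb \cite[Question 3.1]{Fa} asked when collisions can be avoided.

\begin{quest}\label{question}
Fix $d$, $N$ and $n$. Can one choose $n$ distinct unordered points on every smooth hypersurface of degree $d$ in $\PP^N$, depending continuously, or holomorphically, on the hypersurface? If so, is the choice unique, or unique up to homotopy?
\end{quest}

Here are the definitions for cubic surfaces; the general case is the same. Let $\x\subset\PP^{19}$ be the space of smooth cubic surfaces in $\PP^3$, and let $\pi:E\to\x$ be the universal cubic surface, with fiber $S_F=\{F=0\}$. A \emph{multisection} of $\pi$ of degree $n$ is a continuous section $\sigma$ of the bundle whose fiber $\uconf_n(S_F)$ consists of the $n$-element subsets of $S_F$. Homotopies of multisections are homotopies of such sections. We call $\sigma$ \emph{connected} if the cover $\{(F,x):x\in\sigma(F)\}$ of $\x$ is connected. We call it \emph{invariant} if $\sigma(g\cdot F)=g\cdot\sigma(F)$ for all $g\in\pgl$.

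For plane cubics, Question \ref{question} has been settled. The classical multisections are made of torsion points, with a flex as origin.

\begin{thm}[McMullen {\cite[Appendix]{BC}}, Shi {\cite[Theorem 1.2]{Sh}}]\label{old}
Every algebraic multisection of the universal plane cubic is made of torsion points. A continuous multisection of degree $n$ exists if and only if an algebraic one does, that is, if and only if $n\equiv 0,9,27,36,72,81$ or $99\pmod{108}$.
\end{thm}

The second statement completes work of Chen \cite{Ch}, Banerjee--Chen \cite{BC} and Yao \cite{Ya}. Banerjee and Chen also found the first continuous multisections that are not homotopic to algebraic ones.

In higher dimensions there are many \emph{rational} multisections, defined on a Zariski open set of hypersurfaces. The 135 points are an example; see \cite[Section 3.2]{Fa} and Huang--Kadets--Martin \cite{HKM}. To our knowledge, no everywhere defined multisection was known for any $N\ge3$ and $d\ge3$, even a continuous one. Our main result is that cubic surfaces have one.

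\begin{thm}\label{main}
The universal cubic surface $\pi$ has a connected invariant multisection of degree $51840$.
\end{thm}

\begin{rem}
The number $51840$ is the order of the Weyl group $W(E_6)$. The multisection has one point for each marking of the surface, that is, for each way of labeling the 27 lines compatibly with their incidences.
\end{rem}

The uniqueness part of Question \ref{question} has a negative answer in all the degrees that we reach.

\begin{thm}\label{many}
For every positive multiple $n$ of $51840$, the bundle $\pi$ has infinitely many pairwise non-homotopic connected invariant multisections of degree $n$.
\end{thm}

Finally, the continuous and holomorphic versions of the question are equivalent for cubic surfaces.

\begin{thm}\label{holo}
Every multisection of $\pi$ is homotopic to a holomorphic multisection, whose values at finitely many points of $\x$ may be prescribed arbitrarily. In particular, $\pi$ has holomorphic multisections of every degree divisible by $51840$.
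\end{thm}

Thus any $51840$ distinct points on one smooth cubic surface extend to a holomorphic choice of $51840$ distinct points on all of them. Farb observes in \cite[Section 3]{Fa} that holomorphic multisections seem always to come from special algebro-geometric or arithmetic constructions. Theorem \ref{holo} shows that this pattern fails for cubic surfaces.

\begin{rem}[\textbf{Strategy and difficulties}]
We choose one point on every marked cubic surface, in such a way that different markings of a surface give different points. The moduli space of marked surfaces has the homotopy type of a 4-dimensional complex, and the fibers are 4-manifolds. So generic collisions are isolated, and we cancel them by finger moves, as in van Kampen's embedding theory (see \cite{FKT}).

The difficulty comes from automorphisms. If the chosen point is fixed by an automorphism, it collides with one of its translates. Involutions fix curves, so these collisions have real codimension two, and the obstruction to removing them lies in nonabelian fundamental groups. We overcome this by comparing the complement of the fixed curves with the complement of a hyperplane arrangement. There the 45 tritangent planes give an explicit solution.
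\end{rem}

\begin{rem}[\textbf{Algebraic multisections and other degrees}]
The holomorphic multisections come from the Oka principle. We do not claim that they are invariant, and we do not know whether $\pi$ has an algebraic multisection. We also do not determine the least degree of a multisection of $\pi$, or treat other pairs $(d,N)$.
\end{rem}

Section \ref{markings} reduces the problem to one about sections over a finite complex. Section \ref{fund} removes the collisions caused by automorphisms, and Section \ref{cohom} removes the others. Theorems \ref{main} and \ref{many} are proved in Section \ref{proofs}, and Theorem \ref{holo} in Section \ref{oka}.

\section*{Notations}
\begin{enumerate}
\item $W=W(E_6)$, and $\xn\to\x$ is the $W$-cover of marked cubic surfaces in $\PP^3$. (Section \ref{markings})
\item $M$ is the moduli space of marked cubic surfaces, $\cS\subset\PP(V)$ is its universal family, and $Y\subset V$ is the cone over $\cS$ with the origin removed. (Section \ref{markings})
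\item $K$ is a finite $W$-complex equivalent to $M$. Its $j$-skeleton is $K^{(j)}$, and $K^w$ is the fixed set of $w\in W$. (Section \ref{markings})
\item $C_w$ is the curve fixed by an involution $w$ of a cubic surface. (Section \ref{markings})
\item $o_w$ and $\beta_w$ are cochains that count collisions. (Section \ref{cohom})
\end{enumerate}

\section{Multisections and markings}\label{markings}

In this section we restate the problem on the moduli space and collect the classical facts that we need. A general reference is \cite[Chapter 9]{Do}.

\subsection{Marked cubic surfaces}
A \emph{marking} of a smooth cubic surface is an ordered set of six disjoint lines on it. It labels all 27 lines and all 45 tritangent planes. The group $W$ permutes the markings simply transitively. It acts faithfully and transitively on the labels of the tritangent planes.

Contracting the six lines gives six points of $\PP^2$ in general position. Move the first four to the standard frame. The last two then identify the moduli space $M$ of marked surfaces with the complement of a hypersurface in $(\CC^\times)^4$. In particular, $M$ is smooth and affine, and every algebraic line bundle on $M$ is trivial.

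Marked surfaces have no automorphisms, so $M$ carries a universal family $\cS\to M$, and $W$ acts on this family by changing the marking. The stabilizer of $m\in M$ is the automorphism group of the fiber over $m$. The anticanonical embedding gives $\cS\subset\PP(V)$, where $V$ is a $W$-equivariant vector bundle of rank 4. Let $F$ be a cubic form on $V$ that defines $\cS$, and put $Y=\{v\ne0:F(v)=0\}$. The space $\xn$ is the bundle of projective frames of $V$, and $\x=\xn/W$.

For a section $s$ of $\cS$ and $g\in W$, define the section $gs$ by $(gs)(m)=g\cdot s(g^{-1}m)$. The next definition also applies to the pullback of $\cS$ along any $W$-equivariant map to $M$.

\begin{defn}[\textbf{Separated and free sections}]
A continuous section $s$ is \emph{separated at $m$} if the points $(gs)(m)$, for $g\in W$, are distinct. It is \emph{separated} if this holds for all $m$. It is \emph{free} if, for every $m$, no nontrivial element of the stabilizer of $m$ fixes $s(m)$.
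\end{defn}

\begin{prop}\label{reduce}
A separated section over $M$ gives a connected invariant multisection of $\pi$ of degree $51840$.
\end{prop}
\begin{proof}
Each marking of $S_F$ identifies $S_F$ with a fiber of $\cS$, and so determines a point of $S_F$. These $|W|$ points are distinct and vary continuously, and their definition does not involve coordinates. The cover that they form is $\xn$, which is connected.
\end{proof}

In the language of \cite[Section 2]{BC}, a section of $\cS$ gives a virtual section $\xn\to E$, and a separated section gives an injective one.

\subsection{Automorphisms}
We use the following part of the classification.

\begin{thm}[{\cite[Section 9.5]{Do}, \cite[Theorem 1.1 and Section 1.2]{DD}}]\label{aut}\leavevmode
\begin{enumerate}
\item The involutions of smooth cubic surfaces $S$ lie in two conjugacy classes of $W$. An involution $\tau$ of class $2A$, which we call an \emph{Eckardt involution}, is induced by a reflection of $\CC^4$. It fixes an Eckardt point $e_\tau$ of $S$ and a plane $H_\tau\not\ni e_\tau$. An involution of class $2B$ fixes a line of $S$ and three further points of $S$.
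\item The surfaces with a given automorphism group $A\ne1$ depend on at most one modulus, with the following exceptions. If $A$ is generated by one Eckardt involution, there are three moduli. If $A$ is dihedral of order $4$ or $6$ and generated by two Eckardt involutions, there are two moduli.
\end{enumerate}
\end{thm}

Write $C_w$ for the curve fixed by an involution $w$. A finite group that fixes a curve pointwise is cyclic, so different involutions of $S$ fix different curves. Fixed loci are smooth, so $H_\tau$ meets $S$ transversally in the smooth plane cubic $C_\tau$. In particular, $H_\tau$ contains no line of $S$. The $\tau$-invariant lines of $S$ are therefore the three lines through $e_\tau$. They span a tritangent plane $\Pi_\tau$, whose label depends only on the element $\tau\in W$.

\subsection{Vertices}
A \emph{vertex} of a tritangent plane is the intersection point of two of its three lines. The vertices define 135 algebraic sections of $\cS\to M$. Each of them lifts to $Y$, because line bundles on $M$ are trivial.

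\begin{lem}\label{vertex}\leavevmode
\begin{enumerate}
\item Vertices of different tritangent planes are distinct in every fiber. If two tritangent planes share no line of the surface, then no vertex of one lies in the other.
\item Over any space mapping to $M$, any two continuous lifts of vertices to $Y$ are homotopic as sections of $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
The tangent plane at a vertex $p$ of $\Pi$ is $\Pi$. This gives the first claim, and it shows that every line of the surface through $p$ lies in $\Pi$. A tritangent plane containing $p$ contains such a line. This proves (1).

Suppose that two vertices lie on a common line and belong to different planes. Any lifts of them are linearly independent in each fiber, and the segment between the lifts stays in $Y$. Each line lies in five tritangent planes, and the union of the lines is connected. So any two vertices, equal or not, are joined by a nonempty chain of such pairs. This proves (2).
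\end{proof}

\subsection{A finite complex}
The next lemma is an equivariant form of the theorem of Andreotti and Frankel \cite{AF}.

\begin{lem}\label{spine}
There is a finite $W$-CW complex $K$ of dimension at most $4$, with a $W$-homotopy equivalence $K\to M$, such that the stabilizer of a $j$-cell is
\begin{itemize}
\item trivial, if $j=4$;
\item trivial or generated by one Eckardt involution, if $j=3$;
\item one of these groups, or a dihedral group as in Theorem \ref{aut}(2), if $j=2$.
\end{itemize}
\end{lem}
\begin{proof}
Embed $M$ equivariantly as a closed subvariety of a unitary representation of $W$. The squared norm is invariant, proper and strictly plurisubharmonic. It is a real polynomial, so it has finitely many critical values. A small invariant perturbation with compact support makes it a Morse function, and then $M$ is built from finitely many equivariant handles \cite{Wa}.

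The core of the handle at a critical point $m$ is a disk in a subspace $N\subset T_mM$. This subspace is invariant under the stabilizer of $m$, and the Hessian is negative definite on it. By strict plurisubharmonicity, $N$ contains no complex line. Triangulate the cores equivariantly and make the attaching maps cellular. This produces $K$.

Suppose that a $j$-cell in $N$ has stabilizer $A$. Then $j\le\dim_{\mathbb R}N^A\le\dim_\CC(T_mM)^A$, and a nonempty open set of vectors in $(T_mM)^A$ have stabilizer exactly $A$. Linearizing the action at $m$, we see that the surfaces with automorphism group $A$ have at least $j$ moduli. Now apply Theorem \ref{aut}(2).
\end{proof}

We pull $\cS$, $V$ and $Y$ back to $K$ and keep their names. Parallel transport for a $W$-invariant connection on $\cS\to M$ shows that equivariantly homotopic maps to $M$ have equivariantly isomorphic pullbacks. This has two consequences. First, over a cell with stabilizer $A$, the bundle $\cS$ is $A$-equivariantly a product. Second, sections and homotopies over $K$ can be transferred to $M$ along a homotopy inverse of $K\to M$, and separated sections remain separated. So our task is to find a separated section over $K$.

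\section{Multisections and fundamental groups}\label{fund}

The goal of this section is Theorem \ref{free}, which provides a free section over $K$. We first study a single surface.

\subsection{The complement of one fixed curve}
In this subsection and the next, $S\subset\PP(V)$ is one smooth cubic surface and $Y\to S$ is its punctured cone. The space $Y$ is simply connected, because $S$ is and because a fiber $\CC^\times$ is null-homotopic in the cone over a line.

Fix a base point in $Y$. For $U\subset Y$, let $P(U)$ be the space of paths $\gamma$ in $Y$ from a point $\gamma(0)\in U$ to the base point. If $U$ is the preimage of $S'\subset S$, then $P(U)$ is weakly equivalent to the homotopy fiber of $S'\to S$. Hence
\[
\pi_iP(U)=\pi_{i+1}(S,S'),
\]
and $P(U)$ is connected if $S'$ is. When $S'$ is open, removing finitely many points from $S'$ does not change $\pi_1$, $\pi_2$ or $H_2$ of $P(U)$. We may therefore ignore isolated fixed points when we compute these groups.

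\begin{lem}\label{simply}
Let $C$ be a smooth plane section of $S$ and $L$ a line of $S$. Then $S\setminus(C\cup L)$ is simply connected, and hence so are $S\setminus C$ and $S\setminus L$.
\end{lem}
\begin{proof}
Choose six disjoint lines that include $L$. The complement in $S$ of $C$ and these lines is the complement of a smooth cubic in $\PP^2$. By Zariski's theorem, its fundamental group is cyclic and generated by a meridian \cite[Chapter 4]{Di}. This group surjects onto $\pi_1(S\setminus(C\cup L))$. If $L'\ne L$ is another of the six lines, then a meridian of $C$ contracts in $L'\setminus C\cong\CC$.
\end{proof}

For an involution $w$ of $S$, let $U_w$ and $\widehat C_w$ be the preimages in $Y$ of $S\setminus\Fix(w)$ and $C_w$. A loop in $P(\widehat C_w)$ determines a torus in $P(U_w)$, obtained by moving the initial point around a small normal circle. We call this torus the \emph{tube} over the loop.

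\begin{lem}\label{one}
The group $\pi_1P(U_w)$ is infinite cyclic, generated by a meridian of $C_w$. The Hurewicz map $\pi_2P(U_w)\to H_2(P(U_w))$ is an isomorphism, and every class in $H_2(P(U_w))$ is represented by a tube.
\end{lem}
\begin{proof}
By Lemma \ref{simply} and the relative Hurewicz theorem,
\[
\pi_1P(U_w)=H_2(S,S\setminus C_w)=\ZZ.
\]
The action of this group on $\pi_2P(U_w)$ factors through $\pi_1(S\setminus C_w)=1$. Since the group $\ZZ$ has no homology in degrees 2 and 3, the Hurewicz map is an isomorphism. Finally, $P(Y)$ is contractible and fibers over $Y$. So the Thom isomorphism gives
\[
H_2(P(U_w))\cong H_3(P(Y),P(U_w))\cong H_1(P(\widehat C_w)),
\]
and under this isomorphism a loop corresponds to its tube.
\end{proof}

\subsection{The complement of all fixed curves}
Let $A$ be a group of automorphisms of $S$. Let $S^\circ$ be the set of points with trivial stabilizer in $A$, and let $U\subset Y$ be its preimage. For each Eckardt involution $\tau\in A$, choose a linear form $\lambda_\tau$ on $V$ that defines $H_\tau$. Put
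\[
R=\{v\in V:\lambda_\tau(v)\ne0\text{ for all Eckardt involutions }\tau\in A\}.
\]
We compare $P(U)$ with a space that records a point of $R$ and treats the involutions one at a time:
\[
Q=\Big\{\big(v,(\gamma_w)_w\big)\in R\times\prod_wP(U_w)\ :\ \lambda_\tau(v)=\lambda_\tau(\gamma_\tau(0))\text{ for all }\tau\Big\}.
\]
Here $w$ runs over all involutions of $A$, and $\tau$ over the Eckardt involutions. The comparison map is
\[
\rho:P(U)\to Q,\qquad \gamma\mapsto\big(\gamma(0),(\gamma)_w\big).
\]
Each map $\lambda_\tau:P(U_\tau)\to\CC^\times$ is a fibration, and it is an isomorphism on $\pi_1$ by Lemma \ref{one}. The exact sequence of a fiber product shows that $Q$ is connected and that
\begin{equation}\label{piQ}
\pi_1Q=\pi_1R\times\prod_{w\text{ of class }2B}\ZZ,\qquad
\pi_2Q=\pi_2R\oplus\bigoplus_wH_2(P(U_w)).
\end{equation}

\begin{prop}\label{conn}\leavevmode
\begin{enumerate}
\item For every $A$, the map $\rho$ is surjective on $\pi_1$.
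\item If $A$ is dihedral of order $4$ or $6$ and generated by two Eckardt involutions, then $\rho$ is bijective on $\pi_1$ and surjective on $\pi_2$.
\item If $A$ is trivial or generated by one Eckardt involution, then $\rho$ is a homotopy equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
If $A=1$, both spaces are contractible. If $A=\langle\tau\rangle$, then $Q$ is an affine bundle over $P(U_\tau)$ and $\rho$ is a section. This proves (3). We prove (1) in Step 1, and (2) in Steps 2--4.

\smallskip
\noindent\textbf{Step 1: Surjectivity on $\pi_1$.}
Let $H\subset\PP^3$ be the union of the planes $H_\tau$. We claim that $\pi_1(S\setminus H)\to\pi_1(\PP^3\setminus H)$ is onto. We use the Lefschetz theorem that the fundamental group of a general hyperplane section surjects onto that of a smooth connected quasi-projective variety of dimension at least two \cite[Part II, Section 5.1]{GM}.

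It suffices to prove the claim after intersecting with a general plane $\PP^2$. The smooth cubic $S\cap\PP^2$ meets the line arrangement $H\cap\PP^2$ transversally, at smooth points of the arrangement. The smooth cubics with this property form a connected family, in which the image of the fundamental group of the punctured cubic is constant up to conjugacy. For a general member the image is everything, by the Lefschetz theorem for the third Veronese embedding. This proves the claim.

Passing to cones, $\pi_1(Y\cap R)\to\pi_1R$ is onto. The map $\pi_1U\to\pi_1(Y\cap R)$ is onto because $U$ is Zariski open, and $\pi_1P(U)\to\pi_1U$ is onto because $Y$ is simply connected. Finally, let $w$ be of class $2B$. The line $C_w$ is not contained in $H$ and is fixed by no other involution. So its meridian maps to a generator of the corresponding factor $\ZZ$ in (\ref{piQ}), and trivially to the other factors. This proves (1).

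\smallskip
\noindent\textbf{Step 2: A pencil of plane sections.}
Let $A$ be as in (2). The two generating reflections preserve the equation of $S$. They generate a dihedral group that acts on two coordinates $x_0,x_1$ and fixes two coordinates $x_2,x_3$. So the equation is
\[
x_0^2a+x_1^2b+c=0\quad(|A|=4),\qquad x_0^3+x_1^3+x_0x_1a+c=0\quad(|A|=6),
\]
where $a,b$ are linear and $c$ is cubic in $x_2,x_3$. As $S$ is smooth, $c$ has distinct roots. The pencil $\phi=(x_0:x_1)$ therefore has three distinct base points on $S$. The curves $C_\tau$ are smooth members of the pencil. They lie over a set $B\subset\PP^1$, given by $x_0x_1=0$ or by $x_0^3=x_1^3$, respectively.

If $|A|=4$, the third involution fixes the line $L=\{x_2=x_3=0\}$, which is a section of $\phi$ missing the base points. If $|A|=6$, the elements of order three fix only the base points, and we set $L=\emptyset$. Let $S'$ be the complement in $S$ of $L$ and the base points, and regard $\phi$ as a map $S'\to\PP^1$. Up to finitely many points, $S^\circ=S'\setminus\phi^{-1}(B)$.

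Away from a finite set disjoint from $B$, the map $\phi$ is a fiber bundle whose fiber $T$ is a punctured torus. Choose a closed disk $D\subset\PP^1$ that misses this finite set and contains $B$ in its interior. Let $N=\phi^{-1}(\PP^1\setminus\operatorname{int}D)$. For any one $\tau$, the space $S\setminus(C_\tau\cup L)$ deformation retracts onto $N$. So $N$ is simply connected by Lemma \ref{simply}. The space $S'\setminus\phi^{-1}(B)$ is the union of $N$ and $(D\setminus B)\times T$ along $\partial D\times T$. By van Kampen's theorem, $\phi$ induces an isomorphism $\pi_1S^\circ\cong\pi_1(\PP^1\setminus B)$. Using $\lambda_\tau$ to split off a factor $\CC^\times$, we obtain
\begin{equation}\label{piU}
R\simeq\CC^\times\times(\PP^1\setminus B),\qquad \pi_1U\xrightarrow{\ \cong\ }\pi_1R,\qquad \pi_2R=0.
\end{equation}

\smallskip
\noindent\textbf{Step 3: Injectivity on $\pi_1$.}
Consider the exact sequence
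\[
\pi_2U\to\pi_2Y\to\pi_1P(U)\to\pi_1U\to1,
\]
in which $\pi_2Y=\{\alpha\in H_2(S):\alpha\cdot C_\tau=0\}$. By (\ref{piU}), an element of the kernel of $\rho_*$ comes from some $\alpha\in\pi_2Y$. If $L\neq\emptyset$, the image of $\alpha$ in the factor $\ZZ$ of (\ref{piQ}) is $\pm\alpha\cdot L$, so $\alpha\cdot L=0$. In both cases $\alpha$ has intersection number zero with each component of $C_\tau\cup L$. Hence it comes from
\[
H_2(S\setminus(C_\tau\cup L))=H_2(N)=\pi_2N,
\]
and therefore from $\pi_2S^\circ=\pi_2U$. Its image in $\pi_1P(U)$ is trivial.

\smallskip
\noindent\textbf{Step 4: Surjectivity on $\pi_2$.}
Fix an involution $w$ and a class in $H_2(P(U_w))$. Represent it by the tube over a loop $\ell$ in $P(\widehat C_w)$. We may assume that the initial points along $\ell$ avoid the other fixed curves. Then the tube lies in $P(U)$, and it bounds a solid torus in $P(U_{w'})$ for each $w'\ne w$. By (\ref{piQ}) and (\ref{piU}), it suffices to make the tube homologous to a sphere in $P(U)$. This holds if some parallel of $\ell$ on the tube is null-homotopic in $P(U)$, for then the tube can be compressed.

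We may change the parallel by meridians of $C_w$. We may also add to $\ell$ small loops around the points where $C_w$ meets the other fixed curves. These loops are null-homotopic in $P(\widehat C_w)$, so they do not affect our class.

If $|A|=4$, then $\pi_1P(U)=\ZZ^3$ by Steps 1--3, with the three meridians as a basis. The three fixed curves meet pairwise, transversally and without triple points. So our operations can change the class of the parallel arbitrarily.

If $|A|=6$, then $\pi_1P(U)=\ZZ\times\pi_1(\PP^1\setminus B)$, where we use the winding number of $\lambda_\tau$, for some $\tau\ne w$, as the first coordinate. Choose the parallel in a nearby fiber of $\phi$. Its class then lies in the factor $\ZZ$, and a small loop around a base point changes this class by a generator.

In both cases the parallel can be made null-homotopic.
\end{proof}

\subsection{A free section}
We return to the bundles over $K$. Fix a $W$-invariant Hermitian metric on $V$, linear in the first variable. For each Eckardt involution $\tau\in W$, let $\hat e_\tau$ be a section of $Y$ over $K$ that lifts a vertex of $\Pi_\tau$, and set
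\[
\lambda_\tau(v)=\langle v,\hat e_\tau\rangle.
\]
Over $K^\tau$ this vertex is the Eckardt point $e_\tau$. The eigenspaces of $\tau$ are orthogonal, so $\lambda_\tau$ defines $H_\tau$ there.

\begin{lem}\label{ambient}
There are a section $y$ of $V$ over $K$ and, for each $w\in W\setminus\{1\}$, a lift $s_w:K\to Y$ of a vertex, with the following properties.
\begin{enumerate}
\item The sections $s_w$ and $ws_w$ have disjoint images in $\cS$.
\item For each Eckardt involution $\tau$, we have $\lambda_\tau(s_\tau)=\lambda_\tau(y)\ne0$ on $K^\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
If $w$ is not an Eckardt involution, let $s_w$ lift a vertex of a tritangent plane whose label is moved by $w$. Then (1) holds by Lemma \ref{vertex}(1).

List the tritangent planes as $\Pi_1,\dots,\Pi_{45}$, and let $p_j$ lift a vertex of $\Pi_j$. The linear form $dF_{p_j}$ defines $\Pi_j$. For a small $\epsilon>0$, define $y$ by
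\[
\langle v,y\rangle=\sum_{j=1}^{45}\epsilon^j\,dF_{p_j}(v).
\]
Fix $\tau$ and write $e=\hat e_\tau$. Let $i$ be the least index for which $\Pi_i$ shares no line with $\Pi_\tau$, and write $p=p_i$. By Lemma \ref{vertex}(1), the functions $dF_p(e)$ and $dF_e(p)$ have no zeros on $K$. Over $K^\tau$, the point $e_\tau$ lies on all three lines of $\Pi_\tau$, and hence in $\Pi_j$ for every $j<i$. So
\[
\overline{\lambda_\tau(y)}=\epsilon^i\big(dF_p(e)+O(\epsilon)\big)\qquad\text{on }K^\tau.
\]
Since $K$ is compact, we can choose one $\epsilon$ so that, for all $\tau$, the function $\lambda_\tau(y)$ maps $K^\tau$ to $\CC^\times$ and is homotopic there to $\overline{dF_p(e)}$. It therefore extends from $K^\tau$ to a map $K\to\CC^\times$.

Over $K^\tau$, write vectors as $x+te$ with $\lambda_\tau(x)=0$. The cubic form is even in $t$, so $F(x+te)=f(x)+t^2g(x)$ with $g$ linear. For $p=x+te$ we get $dF_p(e)=2t\,g(x)$ and $dF_e(p)=g(x)$. Thus
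\[
\lambda_\tau(p)=t\,\|e\|^2=\frac{dF_p(e)}{2\,dF_e(p)}\,\|e\|^2\qquad\text{on }K^\tau,
\]
and the right side is a map $K\to\CC^\times$. So the ratio $\lambda_\tau(y)/\lambda_\tau(p)$ extends from $K^\tau$ to a map $\mu:K\to\CC^\times$. The section $s_\tau=\mu p$ satisfies (2).

A plane preserved by the reflection $\tau$ either contains $e_\tau$ or equals $H_\tau$. Neither holds for $\Pi_i$. So $\tau$ moves the label of $\Pi_i$, and $s_\tau$ satisfies (1).
\end{proof}

We use the same letter for a section of $Y$ and its image in $\cS$.

\begin{thm}\label{free}
There is a free section $s$ of $\cS$ over $K$ that is homotopic to every vertex. For each involution $w\in W$, there is a homotopy from $s$ to $s_w$ that avoids $\Fix(w)$ over $K^w$.
\end{thm}
\begin{proof}
Use a fixed lift of a vertex as the base point in the fibers of $Y$. By Lemma \ref{vertex}(2), we can choose a homotopy $h_w$ from each $s_w$ to this base section. For $k\in K$ and a subgroup $A$ of its stabilizer, we have the map $\rho:P(U)\to Q$ for the fiber over $k$. By Lemma \ref{ambient}, the formula
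\[
\theta(k)=\big(y(k),(h_w(k))_w\big)
\]
defines a point of $Q$. Passing from $A$ to a subgroup gives forgetful maps on $P(U)$ and on $Q$. They commute with $\rho$ and preserve $\theta$.

By induction over the cells of $K$, we construct a point $\gamma(k)\in P(U)$ and a path in $Q$ from $\rho(\gamma(k))$ to $\theta(k)$, where $A$ is the stabilizer of $k$. No equivariance is imposed on these choices. Consider a $j$-cell with stabilizer $A$. The stabilizers of its boundary points contain $A$, so the forgetful maps provide the data for $A$ on the boundary. Over the cell, $\rho$ is a map of fibrations, and it is $j$-connected on each fiber by Lemma \ref{spine} and Proposition \ref{conn}. Hence the data extend over the cell.

Put $s(k)=\gamma(k)(0)$. This is a free section, and $\gamma$ is a homotopy from it to the base section. Following $\gamma$ by the reverse of $h_w$ gives a homotopy $G$ from $s$ to $s_w$. Over $K^w$, the $w$-component of our path in $Q$ is a path $\gamma_{w,t}$ in $P(U_w)$ from $\gamma$ to $h_w$. It deforms $G|_{K^w}$, with fixed ends, to the homotopy $t\mapsto\gamma_{w,t}(0)$, which stays in $U_w$. By homotopy extension, this deformation extends over $K$.
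\end{proof}

\section{Multisections and cohomology}\label{cohom}

In this section we deform the free section of Theorem \ref{free} to a separated one. All cochains are cellular, with integer coefficients.

Let $w\ne1$, and suppose that $s$ and $ws$ are disjoint over $K^{(3)}$. Pulling back the Thom class of the fiberwise diagonal along $(s,ws)$ gives a cochain $o_w(s)\in C^4(K)$. Its value on an oriented 4-cell is the intersection number of $s$ and $ws$ over that cell. Similarly, let $G$ be a homotopy from $s$ to $s'$ such that $G$ and $wG$ are disjoint over $K^{(2)}\times I$ and over $K^{(3)}\times\partial I$. Their intersection numbers over the cells $b\times I$ define $\beta_w(G)\in C^3(K)$. With a suitable sign convention,
\begin{equation}\label{cobdry}
o_w(s')-o_w(s)=\delta\beta_w(G).
\end{equation}
The Thom class is preserved by $W$ and, since the fibers have even dimension, by the exchange of the two factors. Therefore
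\begin{equation}\label{sym}
o_{w^{-1}}=w^*o_w,\qquad\beta_{w^{-1}}=w^*\beta_w.
\end{equation}
In particular, these cochains are $w$-invariant when $w$ is an involution. The next lemma shows that $\beta_w$ is subject to no other constraint.

\begin{lem}\label{finger}
Let $s$ be separated over $K^{(3)}$. Let $w\ne1$ and $\beta\in C^3(K)$, and assume $w^*\beta=\beta$ if $w^2=1$. Then there is a homotopy $G$, stationary over $K^{(2)}$, from $s$ to a section separated over $K^{(3)}$, such that $\beta_w(G)=\beta$ and $\beta_u(G)=0$ for $u\ne w^{\pm1}$.
\end{lem}
\begin{proof}
Let $b$ be an oriented 3-cell, $b^*$ its dual cochain, and $A$ its stabilizer. So $A=1$ or $A=\langle\tau\rangle$. Trivialize $\cS$ over $b$ equivariantly, with fiber $S$. After a homotopy without collisions over $K^{(3)}$, we may assume that all the sections $gs$ are constant on a small ball in $b$. We now change $s$ on this ball and nowhere else in $K^{(3)}$. Over $b$, this moves only the sections $gs$ with $g\in A$.

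Choose a target point $z\in S$ as follows. If $w\notin A$, let $z$ be the value of $ws$. If $w=\tau\in A$, let $z$ be the Eckardt point $e_\tau$. Push $s$ along an arc towards $z$, and then once across a small 4-ball centered at $z$, so that the new section wraps around its boundary sphere. We can take the arc and the sphere in $S^\circ$, away from the points $gs$ with $g\notin A$. The new section is then still separated over $K^{(3)}$. Extend the homotopy over the 4-cells.

If $w\notin A$, the only collisions over $b\times I$ are one transverse intersection of $as$ with $aws$ for each $a\in A$. If $w=\tau\in A$, the only collision is one intersection of $s$ with $\tau s$ at $e_\tau$. It is transverse, because $\tau$ acts as $-1$ on the tangent space at this isolated fixed point. In both cases either sign can be arranged.

A collision of $s$ and $us$ over $g^{-1}b$ is the translate of a collision of $gs$ and $gus$ over $b$. So $\beta_u=0$ for $u\ne w^{\pm1}$, and
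\[
\pm\beta_w=\begin{cases}
b^*&\text{if }w^2\ne1,\\
b^*+w^*b^*&\text{if }w^2=1\text{ and }w\notin A,\\
b^*&\text{if }w\in A.
\end{cases}
\]
These cochains generate all those allowed in the statement.
\end{proof}

\begin{lem}\label{top}
Suppose that $s$ is separated over $K^{(3)}$ and that $o_w(s)=0$ for all $w\neq1$. Then $s$ is homotopic, relative to $K^{(3)}$, to a separated section.
\end{lem}
\begin{proof}
A 4-cell $c$ has trivial stabilizer. So a section over its orbit is the same as a map $(gs)_{g\in W}:c\to S^{|W|}$. This map sends $\partial c$ to the ordered configuration space $\Omega$, which is the complement of the diagonals. The diagonals are connected submanifolds of real codimension 4, and $S$ is simply connected. Hence $\Omega$ is simply connected and the pair $(S^{|W|},\Omega)$ is 3-connected.

By the relative Hurewicz theorem and duality, a class in $\pi_4(S^{|W|},\Omega)$ is determined by its intersection numbers with the diagonals. For our map, these are the values of the cochains $o_{g^{-1}g'}(s)$ on the cells $g^{-1}c$, and they vanish. So the map can be deformed into $\Omega$ relative to $\partial c$.
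\end{proof}

\begin{thm}\label{separated}
The section $s$ of Theorem \ref{free} is homotopic to a separated section.
\end{thm}
\begin{proof}
\noindent\textbf{Step 1: Separate over the 3-skeleton.}
We work on one orbit of cells at a time. Take a cell of dimension at most 3, with stabilizer $A$, and representatives $g_1,\dots,g_r$ of the cosets $Ag$. A free section over the orbit of the cell is the same as a map $(g_1s,\dots,g_rs)$ from the cell to $(S^\circ)^r$. It is separated exactly where the $r$ points lie in different $A$-orbits. This condition fails on a finite union of closed submanifolds of real codimension 4. A small perturbation relative to the boundary of the cell avoids them.

Freeness is an open condition and $K$ is compact, so these perturbations can be made through free sections. The conclusions of Theorem \ref{free} are then preserved. So we may assume that $s$ is separated over $K^{(3)}$.

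\smallskip
\noindent\textbf{Step 2: The cochains $o_w(s)$ are coboundaries.}
The pair $(s,ws)$ is homotopic to $(s_w,ws_w)$, which misses the diagonal. Hence $o_w(s)$ is a coboundary for every $w\neq1$.

When $w$ is an involution, we need it to be the coboundary of an invariant cochain. Let $G$ be the homotopy from $s$ to $s_w$ in Theorem \ref{free}. Then $G$ and $wG$ are disjoint over $K^w\times I$ and over $K^{(3)}\times\partial I$. The involution $w$ exchanges the cells outside $K^w$ in pairs, and we can perturb $G$ on the two cells of a pair independently. By general position, we may assume that $G$ and $wG$ are disjoint over the 3-dimensional complex $K^{(2)}\times I$. Now (\ref{cobdry}) gives $o_w(s)=-\delta\beta_w(G)$, and $\beta_w(G)$ is $w$-invariant by (\ref{sym}).

\smallskip
\noindent\textbf{Step 3: Cancel the collisions.}
Choose one element $w$ from each pair $\{w,w^{-1}\}$. By Step 2, Lemma \ref{finger} and (\ref{cobdry}), we can make $o_w$ vanish without changing $o_u$ for $u\ne w^{\pm1}$. Then $o_{w^{-1}}$ vanishes by (\ref{sym}). Once this is done for every pair, Lemma \ref{top} applies.
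\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{many}}\label{proofs}

\subsection{Proof of Theorem \ref{main}: A multisection of degree 51840}
Theorem \ref{separated} gives a separated section over $K$. Transfer it to $M$, as at the end of Section \ref{markings}, and apply Proposition \ref{reduce}.\qed

\subsection{Proof of Theorem \ref{many}: Infinitely many homotopy classes}
Write $n=51840\,q$. To raise the degree, we spread each point along a tangent vector field, following Banerjee--Chen \cite[Section 7]{BC}. To distinguish the results we use a linking invariant. Shi \cite{Sh} uses linking invariants for the same purpose on plane cubics.

\smallskip
\noindent\textbf{Step 1: Cohomology classes on $\xn$.}
Recall that $M$ is the complement of a hypersurface in $(\CC^\times)^4$. It contains a torus $\{|z_1|=r_1,\dots,|z_4|=r_4\}$, because we can choose the radii so that one monomial dominates the equation of the hypersurface. Thus $M\to(\CC^\times)^4$ has a right homotopy inverse.

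Next, take two tritangent planes through one line and two through a disjoint line. These four planes have no common point, so their equations trivialize $V$. Hence $\xn\to M$ has a section. It follows that $H^*((\CC^\times)^4;\ZZ)$ injects as a direct summand into $H^*(\xn;\ZZ)$. Let $\beta\in C^3(K)$ be a cocycle that represents the pullback of a nonzero class in $H^3((\CC^\times)^4;\ZZ)$.

\smallskip
\noindent\textbf{Step 2: The multisections.}
Let $s^0$ be the separated section of Theorem \ref{separated}, and fix $w\in W$ with $w^2\ne1$. For $j\in\ZZ$, apply Lemma \ref{finger} to $s^0$ and $j\beta$. As $\delta\beta=0$, all the cochains $o_u$ remain zero. Lemma \ref{top} then gives a separated section $s^j$ and a homotopy $G^j$ from $s^0$ to $s^j$ with $\beta_w(G^j)=j\beta$. Transfer these to $M$.

Choose a $W$-invariant Hermitian metric on the fibers of $\cS$. The vertical tangent bundle along a vertex is the sum of the tangent spaces of two lines, so it is trivial. The same holds along $s^j$, which is homotopic to a vertex. Let $v_j$ be a vertical unit vector field along $s^j$. Replace $s^j(m)$ by the $q$ points
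\[
\exp_{s^j(m)}\big(\epsilon_j(m)\,\zeta\,v_j(m)\big),\qquad\zeta^q=z_1(m)/|z_1(m)|.
\]
Here $\epsilon_j$ is a positive continuous function, smaller than the injectivity radius and than one third of the least distance between the points $(gs^j)(m)$. These points and their $W$-translates are distinct. As in Proposition \ref{reduce}, they define an invariant multisection $\sigma_j$ of degree $n$.

The cover formed by $\sigma_j$ is the cyclic cover of $\xn$ on which a $q$-th root of $z_1$ is defined. It does not depend on $j$, and it is connected by Step 1.

\smallskip
\noindent\textbf{Step 3: The linking invariant.}
Choose a finite connected cover $\mathcal Y\to\xn$ over which the points of all the $\sigma_j$ can be ordered. Order them so that the first point is next to $s^j$ and the second is next to $ws^j$. Suppose that the $\sigma_j$ lie in finitely many homotopy classes. There are only finitely many reorderings, so some $\sigma_i$ and $\sigma_j$ with $i\ne j$ are homotopic over $\mathcal Y$ as ordered configurations.

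The first two points then give a homotopy from $(s^i,ws^i)$ to $(s^j,ws^j)$ over $\mathcal Y$ that misses the diagonal $\Delta\subset\cS\times_M\cS$. Close it up using $(G^i,wG^i)$ and $(G^j,wG^j)$. We obtain a map $\Gamma:\mathcal Y\times S^1\to\cS\times_M\cS$ over $M$ with
\[
\Gamma^*[\Delta]=\pm(i-j)\,[\beta]\times\iota\ \in\ H^4(\mathcal Y\times S^1;\QQ),
\]
where $\iota$ generates $H^1(S^1;\ZZ)$. This class is nonzero, by Step 1 and the transfer.

On the other hand, the Chow groups of $M$ vanish in positive codimension, and $\cS$ is the blow-up of $M\times\PP^2$ along six disjoint sections. By the projective bundle and blow-up formulas, $[\Delta]$ is a sum of products of two divisor classes, each pulled back from one factor $\cS$. A divisor class restricts to zero along a vertex, and both components of $\Gamma|_{\mathcal Y\times\{\mathrm{pt}\}}$ are homotopic to vertices. So each of these divisor classes pulls back to a class of the form $\alpha\times\iota$. The product of two such classes is zero. Thus $\Gamma^*[\Delta]=0$, a contradiction.\qed

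\section{Proof of Theorem \ref{holo}}\label{oka}

Let $h:Z\to X$ be a surjective holomorphic submersion. A \emph{spray} is a holomorphic map $\psi$ to $Z$ from the total space of a holomorphic vector bundle on $Z$, which is the identity on the zero section and commutes with the projections to $X$. A family of sprays is \emph{dominating} at $z$ if their derivatives along the fibers over $z$, taken at the origin, together span $\ker dh_z$. The map $h$ is \emph{subelliptic} if each point of $X$ has a neighborhood over which some finite family of sprays is dominating everywhere. We use Forstneri\v c's extension of Gromov's Oka principle.

\begin{thm}[{\cite[Theorem 1.1 and the paragraph after it]{Fo}}]\label{forst}
Let $h:Z\to X$ be a subelliptic submersion onto a Stein manifold. Every continuous section of $h$ is homotopic to a holomorphic section with the same values on any given finite subset of $X$.
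\end{thm}

Let $Z_n\to M$ be the family whose fiber over $m$ is the space of ordered $n$-tuples of distinct points of the fiber of $\cS$. Its total space is a smooth quasi-projective variety.

\begin{lem}\label{sub}
The submersion $Z_n\to M$ is subelliptic.
\end{lem}
\begin{proof}
Fix $z_0=(x_1,\dots,x_n)\in Z_n$ and an index $i$. The lines through $x_i$ all lie in one tritangent plane. Some set of six disjoint lines contains no line of this plane. Indeed, $W$ is transitive on tritangent planes, and one tritangent plane is formed by the lines $\overline{12}$, $\overline{34}$, $\overline{56}$ of the blown-up plane. Contract these six lines to get a map $\kappa:\cS\to\PP^2$, which on the fiber is an isomorphism near $x_i$.

Choose a chart $\CC^2\subset\PP^2$ containing $\kappa(x_i)$. For general $v\in\CC^2$, the line through $\kappa(x_i)$ in the direction $v$ misses the six blown-up points and the points $\kappa(x_j)$ with $j\ne i$. These conditions continue to hold outside some effective divisor $D\subset Z_n$ with $z_0\notin D$. Moving the $i$-th point to $\kappa^{-1}(\kappa(x_i)+tv)$ defines a morphism over $M$,
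\[
\psi:(Z_n\setminus D)\times\CC\to Z_n,\qquad\psi(z,0)=z.
\]

For large $k$, the map $\psi$ extends to a spray on the line bundle $\mathcal O(-kD)$. This is Gromov's localization argument \cite[3.5.B]{Gr}, which we recall. Cover $Z_n$ by finitely many affine open sets $Z'$ on which $D$ has an equation $f$. The part of $(Z'\setminus D)\times\CC$ that $\psi$ maps outside $Z'$ is closed and disjoint from $\{t=0\}$. By the Nullstellensatz, it lies in $\{1+tg=0\}$ for some $g\in\mathcal O(Z')[f^{-1},t]$. So each of finitely many generators $\varphi$ of $\mathcal O(Z')$ satisfies
\[
\varphi\circ\psi=\varphi+\frac{ta}{(1+tg)^r}\qquad\text{for some }a\in\mathcal O(Z')[f^{-1},t]\text{ and }r\ge0.
\]
In the local frame $f^k$ of $\mathcal O(-kD)$, the variable $t$ is replaced by $f^kt$. For large $k$, both $ta$ and $tg$ then lie in $f\cdot\mathcal O(Z')[t]$. So the map extends regularly across $D\times\CC$, by $(z,t)\mapsto z$.

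Two independent vectors $v$ for each $i$ give a family of algebraic sprays that is dominating at $z_0$, and hence on a Zariski neighborhood of $z_0$. Finitely many such neighborhoods cover $Z_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holo}]
Let $\sigma$ be a multisection of degree $n$, and let $\mathcal Y\to\x$ be the cover formed by its points. Give $\mathcal Y$ the complex structure pulled back from $\x$. Let $Z\to\x$ be the holomorphic submersion whose fiber over $F$ is the space of injections of the finite set $\mathcal Y_F$ into $S_F$. Then $\sigma$ is a continuous section of $Z$. The fibers of $Z$ are connected, so after a homotopy we may assume that $\sigma$ takes the prescribed values.

Locally on $\x$ we can choose a marking and order the sheets of $\mathcal Y$. Thus $Z$ is locally a pullback of $Z_n\to M$, and it is subelliptic by Lemma \ref{sub}. The space $\x$ is the complement of the discriminant hypersurface in $\PP^{19}$, so it is affine and hence Stein. By Theorem \ref{forst}, $\sigma$ is homotopic to a holomorphic section of $Z$ with the prescribed values. Taking images of the injections turns this into a homotopy of multisections ending at a holomorphic one. The last assertion follows from Theorem \ref{many}.
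\end{proof}

\end{document}
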